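\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand{\bs}{\backslash}
\newcommand{\C}{\mathbb C}
\newcommand{\Hb}{\mathbb H}
\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Gam}{\boldsymbol{\Gamma}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Restriction estimates via a Poisson kernel]{Tomas-Stein restriction estimates on convex cocompact hyperbolic manifolds via a Poisson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Han's restriction theorem for the spectral measure on convex cocompact hyperbolic manifolds $\Gamma\bs\Hb^{n+1}$ with $\delta_\Gamma<n/2$. The spectral measure is written as a contour integral of an elementary Poisson kernel, which we estimate in absolute value. One interpolation then covers all dimensions and all exponents $1\le p<2$, including the Tomas-Stein endpoint.
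\end{abstract}

\maketitle

\section{Introduction}
The theorem of Tomas and Stein \cite{To,St} says that the Fourier transform of a function in $L^p(\R^d)$ has a square integrable restriction to the unit sphere when $1\le p\le p_c=2(d+1)/(d+3)$. By duality and scaling, it amounts to the following bound on the spectral measure of the nonnegative Laplacian, where $1/p+1/p'=1$:
\begin{equation}\label{eq:TS}
\left\|dE_{\sqrt\Delta}(\lambda)\right\|_{L^p\to L^{p'}}\le C\lambda^{d\left(\frac1p-\frac1{p'}\right)-1}.
\end{equation}
In this form it makes sense on a complete manifold with absolutely continuous spectrum.

High energy estimates of this type are due to Guillarmou-Hassell-Sikora \cite{GHS} on non-trapping asymptotically conic manifolds, to Huang-Sogge \cite{HS} on hyperbolic space, and to Chen-Hassell \cite{CH} on non-trapping asymptotically hyperbolic manifolds, where bounds hold for every $p<2$. An elliptic closed geodesic destroys \eqref{eq:TS}; see \cite[Section 8C]{GHS}. Han \cite{Ha} showed that a small hyperbolic trapped set does not. Our purpose is to give a simpler proof of his theorem.

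For surfaces, Anker-Germain-L\'eger \cite{AGL} later gave another proof. Huang-Sogge-Tao-Zhang \cite{HSTZ} then removed the smallness condition on surfaces, by much deeper methods.

\subsection*{Geometric setting}
Write $\Hb=\Hb^{n+1}$, $n\ge1$, and let $d(x,y)$ be the hyperbolic distance. Let $\M=\Gamma\bs\Hb$ be convex cocompact. Thus $\Gamma$ is a discrete torsion-free group of isometries acting cocompactly on a nonempty closed convex set $\mathcal C\subset\Hb$. Let $\delta_\Gamma$ be the Hausdorff dimension of the limit set. We use two classical facts about $\delta_\Gamma$.
\begin{enumerate}
\item[(A)] The Poincar\'e series $G_s(x,y)=\sum_{\gamma\in\Gamma}e^{-sd(x,\gamma y)}$ converges for $s>\delta_\Gamma$. See Patterson \cite{P} and Sullivan \cite{Su1}.
\item[(B)] If $\delta_\Gamma\le n/2$, then the spectrum of $\Delta=\Delta_\M$ lies in $[n^2/4,\infty)$. See Sullivan \cite{Su2}.
\end{enumerate}
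We assume $\delta_\Gamma<n/2$ throughout and put $P=(\Delta-n^2/4)^{1/2}$. By (B), no positive part needs to be taken. We write $dE_P(\lambda)$ for the density of the spectral measure of $P$. The proof will show that this density exists for $\lambda\ge1$, and is continuous in $\lambda$ when tested on functions in $L^1\cap L^2$.

\begin{thm}[Restriction estimates, {\cite[Theorem 2]{Ha}}]\label{thm:main}
Suppose that $\M=\Gamma\bs\Hb^{n+1}$ is convex cocompact and $\delta_\Gamma<n/2$. For each $1\le p<2$ there is $C=C(\M,p)$ such that, for all $\lambda\ge1$,
$$\left\|dE_P(\lambda)\right\|_{L^p(\M)\to L^{p'}(\M)}\le
\begin{cases}
C\lambda^{(n+1)\left(\frac1p-\frac1{p'}\right)-1} & \text{if }1\le p\le p_c=\frac{2(n+2)}{n+4},\\
C\lambda^{n\left(\frac1p-\frac12\right)} & \text{if }p_c\le p<2.
\end{cases}$$
\end{thm}

\begin{rmk}[Comparison with earlier proofs]
The proof in \cite{Ha} combines the abstract restriction theorem of \cite{GHS}, the bounds of \cite{CH} on $\lambda$-derivatives of the spectral measure of $\Hb$, and a distance estimate from \cite{GMP}. It distinguishes the parity of $n$, the two ranges of $p$, and short and long elements of $\Gamma$.

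Already on $\Hb$, the direct proofs in \cite{HS} and Germain-L\'eger \cite{GL} use different kernel formulas in odd and even dimensions, with an oscillatory integral in the even case. In addition, \cite{HS} invokes Sogge's spectral cluster estimate, while \cite{GL} makes a dyadic decomposition and treats $p_c$ separately. The proof in \cite{AGL} sums over $\Gamma$ the kernel bounds from a direct proof on the hyperbolic plane.

The argument below has no cutoffs, oscillatory integral estimates or asymptotics of spherical functions, and it does not separate dimensions or ranges of $p$. It assumes no restriction estimate and no bound on the spectral measure, even on $\Hb$. Apart from (A) and (B), it uses only textbook facts.
\end{rmk}

\begin{rmk}[Sources of the method]
The interpolation scheme is Stein's. Our analytic family is a variant of the Riesz means used in \cite{GHS,CH}, and of the wave integrals with weight $t^z$ used in \cite{HS}. Summing kernels over $\Gamma$ when $\delta_\Gamma<n/2$ follows Burq-Guillarmou-Hassell \cite{BGH} and \cite{Ha}. The kernel \eqref{eq:km} is a form of the classical wave kernel at complex time; compare Taylor \cite[Chapter 8, Section 5]{Ta}. The simplification comes from keeping this kernel at distance $1/\lambda$ from real time, where its absolute value already gives the sharp bound.
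\end{rmk}

\section{Proof of Theorem \ref{thm:main}}
We use Stein's interpolation theorem \cite[Chapter V, Theorem 4.1]{SW} in the following form.

\begin{thm}\label{thm:Stein}
Let $a>0$. Let $T_z$ be operators such that, for all integrable simple functions $f,g$, the function $\langle T_zf,g\rangle$ is entire and is $O(e^{\pi|\Im z|})$ on the strip $-1\le\Re z\le a$. Suppose that
$$\|T_{-1+i\tau}\|_{L^2\to L^2}\le A_0e^{\pi|\tau|}\quad\text{and}\quad\|T_{a+i\tau}\|_{L^1\to L^\infty}\le A_1e^{\pi|\tau|}\quad\text{for }\tau\in\R.$$
Then $\|T_0\|_{L^p\to L^{p'}}\le C_aA_0^{1-\theta}A_1^\theta$, where $\theta=\frac1p-\frac1{p'}=\frac1{1+a}$.
\end{thm}

Denote Euler's Gamma function by $\Gam$, and take principal values of all powers. For $0<\Re w<\pi$ and $r,\mu\ge0$, define
\begin{equation}\label{eq:km}
k_w(r)=\frac{c_n\sin w}{(2\cosh r-2\cos w)^{\frac n2+1}},\qquad m_w(\mu)=\frac{\sinh((\pi-w)\mu)}{\sinh(\pi\mu)},
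\end{equation}
where $c_n=\Gam(\frac n2+1)\pi^{-\frac n2-1}$ and $m_w(0)=1-w/\pi$. Both are holomorphic in $w$, since $\cos w\notin[1,\infty)$. Also $|m_w(\mu)|\le1+|\Im w|$, and $|k_w(r)|\le Ck_{\pi/2}(r)$ locally uniformly in $w$.

The next proposition is the only kernel estimate that we need.

\begin{prop}[Kernel estimate on $\Hb$]\label{prop:kernel}
Let $a\ge0$ and $0<s<n/2$. For all $0<\ep\le1$ and $r\ge0$,
$$\int_\R|\ep+it|^a\,|k_{\ep+it}(r)|\,dt\le C_{n,a,s}\,\ep^{-\max\{n-a,\,n/2\}}e^{-sr}.$$
\end{prop}

\begin{proof}
By symmetry we may take $t\ge0$. Put $w=\ep+it$ and $R=\max\{t,r\}$, and choose $\beta<1/2$ with $(n+2)\beta-1>s$. For real $u$,
$$\left|\sin\tfrac{\ep+iu}2\right|=\left(\sin^2\tfrac\ep2+\sinh^2\tfrac u2\right)^{1/2}\ge c\,(\ep+|u|)e^{\beta|u|}.$$
Since $t+r\ge R$ and $(t+r)+|t-r|=2R$, it follows that
$$|2\cosh r-2\cos w|=4\left|\sin\tfrac{w+ir}2\,\sin\tfrac{w-ir}2\right|\ge c\,(\ep+R)(\ep+|t-r|)e^{2\beta R}.$$
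Moreover $|w|^a|\sin w|\le(\ep+R)^{a+1}e^R$. Therefore
$$|w|^a|k_w(r)|\le C\,\frac{(\ep+R)^{a-\frac n2}e^{-((n+2)\beta-1)R}}{(\ep+|t-r|)^{\frac n2+1}}\le C\,\frac{\max\{\ep^{a-\frac n2},1\}\,e^{-sr}}{(\ep+|t-r|)^{\frac n2+1}}.$$
Now integrate in $t$, using $\int_\R(\ep+|u|)^{-\frac n2-1}du=\frac4n\ep^{-\frac n2}$.
\end{proof}

We pass to $\M$ by two lemmas. The first, with this proof, is due to Zhang \cite{Z}.

\begin{lemma}\label{lem:Poincare}
If $s>\delta_\Gamma$, then $\sup_{x,y\in\Hb}G_s(x,y)<\infty$.
\end{lemma}

\begin{proof}
The nearest point projection $\Hb\to\mathcal C$ commutes with $\Gamma$ and does not increase distances, so it suffices to consider $x,y\in\mathcal C$. As $G_s$ is $\Gamma$-invariant in each variable, we may move $x$ and $y$ to within a fixed distance $D$ of a fixed point $o$. Then $G_s(x,y)\le e^{2sD}G_s(o,o)$, which is finite by (A).
\end{proof}

The second is an instance of Selberg's principle \cite{Se} that radial kernels act as functions of the Laplacian.

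\begin{lemma}\label{lem:Poisson}
For $0<\Re w<\pi$, the operator $m_w(P)$ on $L^2(\M)$ has the bounded integral kernel $\sum_{\gamma\in\Gamma}k_w(d(x,\gamma y))$.
\end{lemma}

\begin{proof}
Use the half-space model $\Hb=\{(u,v):u\in\R^n,\ v>0\}$, with volume $v^{-n-1}du\,dv$. The distance $r$ to $(0,1)$ satisfies $2v\cosh r=|u|^2+v^2+1$. Let $\varphi_\mu(r)$ be the mean of the eigenfunction $v^{n/2+i\mu}$ over the sphere of radius $r$ about $(0,1)$, and let $dV=|\mathbb S^n|\sinh^nr\,dr$. Note that $|\varphi_\mu|\le\varphi_0$. We claim that
\begin{equation}\label{eq:transform}
\int_0^\infty k_w(r)\varphi_\mu(r)\,dV=m_w(\mu).
\end{equation}
For real $w$, the left side equals
$$c_n\int_0^\infty\!\!\int_{\R^n}\frac{v^{i\mu}\sin w}{\left(|u|^2+(v-\cos w)^2+\sin^2w\right)^{\frac n2+1}}\,du\,dv.$$
This is the Euclidean Poisson integral of $v^{i\mu}\mathbf 1_{v>0}$ in the half-space $\R^{n+1}\times(0,\infty)$, evaluated at $(0,\cos w,\sin w)$. The function $(u,\rho\cos w,\rho\sin w)\mapsto\rho^{i\mu}m_w(\mu)$ is bounded and harmonic on that half-space, and has the same boundary values almost everywhere. Hence the two agree, which proves \eqref{eq:transform} for real $w$. In particular $\int k_{\pi/2}\varphi_0\,dV<\infty$. So $\int|k_w|\varphi_0\,dV$ is locally bounded in $w$, and \eqref{eq:transform} extends to complex $w$ by analyticity.

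Regard $f\in C_0^\infty(\M)$ as a $\Gamma$-invariant function on $\Hb$, and let $A_rf(x)$ be its mean over the sphere of radius $r$ about $x$. Spherical means satisfy Darboux's equation
$$\partial_r^2F+n\coth r\,\partial_rF+\Delta F=0;$$
see \cite[Chapters I and II]{He}. The function $\varphi_\mu$ satisfies the same equation with $n^2/4+\mu^2$ in place of $\Delta$. Thus $A_rf$ and $\varphi_P(r)f$ are solutions in $L^2(\M)$ with the same Cauchy data $(f,0)$. They coincide, because the energy $\|\partial_rF\|^2+\langle\Delta F,F\rangle$ of their difference is nonincreasing. By polar coordinates and \eqref{eq:transform},
$$\int_\Hb k_w(d(\cdot,y))f(y)\,dy=\int_0^\infty k_w(r)\varphi_P(r)f\,dV=m_w(P)f.$$
The middle integral converges in $L^2(\M)$ since $\|\varphi_P(r)\|\le\varphi_0(r)$. The left side is the integral of $f$ over $\M$ against the stated kernel. That kernel converges absolutely and is bounded by Lemma \ref{lem:Poincare}, since $|k_w(r)|\le C_we^{-(n/2+1)r}$.
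\end{proof}

For $\lambda\ge1$, $0<\ep\le1$ and $z\in\C$, we now define
\begin{equation}\label{eq:T}
T_z(\lambda)=\frac1{2\pi i}\int_{\Re w=\ep}w^ze^{\lambda w}m_w(P)\,dw
\end{equation}
by integrating the kernels in Lemma \ref{lem:Poisson}. All operator identities below are tested on $f,g\in L^1(\M)\cap L^2(\M)$.

\subsection{The estimate for $\Re z\le a$}
Let $a\ge0$ and fix $s$ with $\delta_\Gamma<s<n/2$. If $\Re w=\ep$ and $\Re z\le a$, then $|w^z|\le e^{\pi|\Im z|/2}\ep^{\Re z-a}|w|^a$. By Proposition \ref{prop:kernel} and Lemma \ref{lem:Poincare}, the kernel of \eqref{eq:T} converges absolutely, and
\begin{equation}\label{eq:L1}
\|T_z(\lambda)\|_{L^1\to L^\infty}\le Ce^{\lambda\ep}e^{\pi|\Im z|/2}\,\ep^{\Re z-a}\,\ep^{-\max\{n-a,\,n/2\}}.
\end{equation}
Since $a$ is arbitrary, $\langle T_z(\lambda)f,g\rangle$ is entire in $z$ and has the growth required in Theorem \ref{thm:Stein}. For fixed $\ep$ it is also smooth in $\lambda$, and $\partial_\lambda T_z=T_{z+1}$.

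\subsection{The estimate for $\Re z=-1$}
Fourier inversion of Euler's integral for $\Gam(-z)w^z$ gives
$$\frac1{2\pi i}\int_{\Re w=\ep}w^ze^{\sigma w}\,dw=\frac{\sigma_+^{-z-1}}{\Gam(-z)}\quad\text{for }\sigma\in\R,\ \Re z<-1,$$
where $\sigma_+^\zeta$ always means $0$ for $\sigma\le0$. When $\Re z<-2$, the integral \eqref{eq:T} converges in operator norm on $L^2$. Expanding $\sinh((\pi-w)\mu)$ into exponentials, we obtain
\begin{equation}\label{eq:b}
T_z(\lambda)=b_z(P),\qquad b_z(\mu)=\frac{h_z(\mu)-h_z(-\mu)}{2\,\Gam(-z)\sinh(\pi\mu)},\qquad h_z(\mu)=e^{\pi\mu}(\lambda-\mu)_+^{-z-1},
\end{equation}
with $b_z(0)$ defined by continuity. The function $b_z$ is bounded on $[0,\infty)$, locally uniformly in $\Re z\le-1$. This is clear for $\mu\ge1/2$, and follows from the mean value theorem for $\mu\le1/2$. By analytic continuation and dominated convergence, \eqref{eq:b} therefore holds for all $\Re z\le-1$. It also shows, by analyticity in $z$, that no $T_z(\lambda)$ depends on $\ep$.

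Let $z=-1+i\tau$. Then $|h_z(\mu)|\le e^{\pi\mu}$ for all real $\mu$, and $|h_z'(\mu)|\le C(1+|\tau|)$ for $|\mu|\le1/2$, uniformly in $\lambda\ge1$. Since $|\Gam(1-i\tau)|^{-2}=\sinh(\pi\tau)/(\pi\tau)$, the spectral theorem gives
\begin{equation}\label{eq:L2}
\|T_{-1+i\tau}(\lambda)\|_{L^2\to L^2}\le\sup_{\mu\ge0}|b_z(\mu)|\le Ce^{\pi|\tau|}.
\end{equation}

\subsection{The operator at $z=0$}
We have $h_{-1}(\mu)=e^{\pi\mu}\mathbf 1_{\mu<\lambda}$. For $1\le\lambda_1<\lambda_2$, formula \eqref{eq:b} thus yields
$$\int_{\lambda_1}^{\lambda_2}T_0(\lambda)\,d\lambda=T_{-1}(\lambda_2)-T_{-1}(\lambda_1)=\frac{\mathbf 1_{[\lambda_1,\lambda_2)}(P)}{1-e^{-2\pi P}}.$$
Hence the spectral measure of $P$ has on $[1,\infty)$ the continuous density
\begin{equation}\label{eq:dE}
dE_P(\lambda)=\left(1-e^{-2\pi\lambda}\right)T_0(\lambda).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main} for $1\le p<2$}
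Put $\theta=\frac1p-\frac1{p'}\in(0,1]$ and $a=\frac1\theta-1$. With $\ep=1/\lambda$, the estimate \eqref{eq:L1} becomes
$$\|T_{a+i\tau}(\lambda)\|_{L^1\to L^\infty}\le Ce^{\pi|\tau|}\lambda^{\max\{n-a,\,n/2\}}.$$
Combine this with \eqref{eq:L2} by Theorem \ref{thm:Stein}. (For $p=1$ we have $a=0$, and no interpolation is needed.) In view of \eqref{eq:dE},
$$\|dE_P(\lambda)\|_{L^p\to L^{p'}}\le C\lambda^{\theta\max\{n-a,\,n/2\}}=C\lambda^{\max\{(n+1)\theta-1,\ n\theta/2\}}.$$
Here $n\theta/2=n(\frac1p-\frac12)$. The maximum equals $(n+1)\theta-1$ exactly when $\theta\ge2/(n+2)$, that is, when $p\le p_c$. \qed

\end{document}
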